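\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\bZ}{\mathbb Z}\newcommand{\bQ}{\mathbb Q}\newcommand{\bR}{\mathbb R}\newcommand{\bC}{\mathbb C}
\newcommand{\cD}{\mathcal D}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}\newcommand{\cN}{\mathcal N}\newcommand{\cT}{\mathcal T}\newcommand{\cJ}{\mathcal J}
\newcommand{\bg}{\mathbf g}\newcommand{\fa}{\mathfrak a}\newcommand{\ve}{\varepsilon}
\newcommand{\Kl}{\operatorname{Kl}}\newcommand{\tr}{\operatorname{tr}}\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\Nm}{\mathrm N}
\newcommand{\diag}{\operatorname{diag}}

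\title{Weighted Low-lying Zeros of Spinor $L$-functions with Extended Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the harmonically weighted low-lying zeros of spinor $L$-functions of degree 2 Siegel cusp forms, assuming GRH. Zhao proved that their density is symplectic for test functions with Fourier support in $(-1,1)$. We extend the range to $(-\frac74,\frac74)$ for almost all weights. On average over the weight, and with the Saito--Kurokawa lifts removed, we extend it to $(-\frac73,\frac73)$. If the lifts are kept, the averaged statement holds for support in $[-2,2]$ and fails for every larger symmetric interval.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The link between zeros of $L$-functions and random matrices goes back to H.~L.~Montgomery's work on pair correlation \cite{Mo}. N.~Katz and P.~Sarnak \cite{KS} observed that the zeros nearest to the central point carry finer information. Averaged over a family, they should follow the eigenvalue law of a classical compact group which depends on the family. This is their Density Conjecture. H.~Iwaniec, W.~Luo and Sarnak \cite{ILS} verified it in restricted ranges for several families of elliptic modular forms.

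A \emph{test function} is an even Schwartz function $\Phi$ whose Fourier transform $\hat\Phi$ has compact support. It extends to an entire function. For a family of symplectic type, the predicted average of $\Phi$ over the rescaled zeros is
\begin{equation}\label{Sp}
\int_{\bR}\Phi(x)W(Sp)(x)\,dx=\hat\Phi(0)-\frac12\int_{-1}^1\hat\Phi(y)\,dy,\qquad W(Sp)(x)=1-\frac{\sin 2\pi x}{2\pi x}.
\end{equation}
The Fourier transform of $W(Sp)$ jumps at $\pm1$. To pass this point one has to find a second main term in the off-diagonal part of a trace formula.

We now describe our family. For even $k\ge6$, let $H_k$ be an orthogonal basis of Hecke eigenforms in the space of Siegel cusp forms of weight $k$ for $\mathrm{Sp}_4(\bZ)$. Let $H_k^*\subset H_k$ be the set of Saito--Kurokawa lifts. We write
\[
F(Z)=\sum_{T>0}a_F(T)(\det T)^{\frac k2-\frac34}e(\tr TZ),\qquad
\omega_F=\frac{\sqrt\pi}{4}(4\pi)^{3-2k}\Gamma(k-\tfrac32)\Gamma(k-2)\frac{a_F(I)^2}{\|F\|^2},
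\]
with real $a_F(T)$. Then $\sum_{F\in H_k}\omega_F=1+O(e^{-k})$ by \cite[(1.8)]{Bl}. The spinor $L$-function $L(s,F)$ has analytic conductor of size $k^2$. For $R>1$ we set
\[
D(F;\Phi;R)=\sum_{\rho_F}\Phi\Big(\frac{\rho_F-\frac12}{2\pi i}\log R\Big),
\]
where $\rho_F$ runs over the zeros of the completed $L$-function, and
\[
\cD_k(\Phi;R)=\sum_{F\in H_k}\omega_FD(F;\Phi;R),\qquad
\cD_k^\flat(\Phi;R)=\sum_{F\in H_k\setminus H_k^*}\omega_FD(F;\Phi;R).
\]
Fix $\Omega\in C_c^\infty(0,\infty)$ with $\Omega\geq0$ and $\Omega\ne0$. We write $\langle A_k\rangle_K=\sum_k\Omega(k/K)A_k\big/\sum_k\Omega(k/K)$, with both sums over even $k$.

By GRH we mean the Riemann Hypothesis for the following functions: Dirichlet $L$-functions; $L$-functions of holomorphic and Maass newforms on $\mathrm{GL}_2$; and, for $F\notin H_k^*$, the functions $L(s,F)$, $L(s,F;\mathrm{std})$ and $L(s,F\times F)$. The last is the Rankin--Selberg square of the cuspidal transfer of $F$ to $\mathrm{GL}_4$ \cite{PSS}.

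E.~Kowalski, A.~Saha and J.~Tsimerman \cite{KST} showed that $\cD_k(\Phi;k^2)$ tends to \eqref{Sp} when $\operatorname{supp}\hat\Phi\subset(-\frac4{15},\frac4{15})$. M.~Dickson \cite{Di} treated the level aspect. S.~Zhao \cite[Theorem 1.1]{Zh} extended the range in the weight aspect to $(-1,1)$, up to the jump. Our first result is the following.

\begin{theorem}\label{thmA}
Assume GRH. If $\Phi$ is a test function with $\operatorname{supp}\hat\Phi\subset(-\frac73,\frac73)$, then
\[
\lim_{K\to\infty}\big\langle \cD_k^\flat(\Phi;K^2)\big\rangle_K=\int_\bR\Phi(x)W(Sp)(x)\,dx .
\]
\end{theorem}

For individual weights we have the following result.

\begin{theorem}\label{thmB}
Assume GRH. Let $1<\alpha<\frac74$ and $\ve>0$. There is a set $\mathcal E$ of even integers with $\#(\mathcal E\cap[K,2K])\ll K^{4\alpha-6+\ve}$ such that, for every test function with $\operatorname{supp}\hat\Phi\subset(-\alpha,\alpha)$,
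\[
\lim_{\substack{k\to\infty\\ k\notin\mathcal E}}\cD_k(\Phi;k^2)=\lim_{\substack{k\to\infty\\ k\notin\mathcal E}}\cD_k^\flat(\Phi;k^2)=\int_\bR\Phi(x)W(Sp)(x)\,dx .
\]
\end{theorem}

\begin{remark}
By a diagonal argument, one set $\mathcal E$ of density zero serves for all test functions with $\operatorname{supp}\hat\Phi\subset(-\frac74,\frac74)$. For $\alpha<\frac32$ and small $\ve$ the set is finite, so the theorem contains the range $(-1,1)$ for all weights. Our form of GRH is broader than the one in \cite{Zh}.
\end{remark}

The spinor $L$-function of a lift has zeros on the lines $\Re s=0$ and $\Re s=1$. They determine the exact range of validity for the full family.

\begin{theorem}\label{thmC}
Assume GRH.
\begin{enumerate}
\item[(i)] If $\operatorname{supp}\hat\Phi\subset[-2,2]$, then $\langle\cD_k(\Phi;K^2)\rangle_K$ tends to \eqref{Sp}.
\item[(ii)] Let $\alpha>2$. There is a test function with $\operatorname{supp}\hat\Phi\subset(-\alpha,\alpha)$ for which $\langle\cD_k(\Phi;K^2)\rangle_K$ is unbounded. For every infinite set of even weights, there is also such a test function for which $\cD_k(\Phi;k^2)$ is unbounded on that set.
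\end{enumerate}
\end{theorem}

Thus the weighted Density Conjecture is false for $H_k$, and the lifts must be removed in Theorem \ref{thmA}.

Several ideas in the proofs come from earlier work. V.~Blomer \cite{Bl} found that, in the second moment of $L(\frac12,F)$, the similitude matrices in Y.~Kitaoka's formula \cite{Ki} give a main term. Here they give the jump at $\pm1$, once the primes are handled by GRH as in \cite{ILS}. Blomer also cancels the pole of the lifts by an auxiliary factor, and we use a variant of this device. M.~Furusawa and J.~Shalika \cite{FS} expressed local symplectic Kloosterman sums by classical ones; we prove the version that we need, including the prime $2$. The use of GRH for an auxiliary $\mathrm{GL}_2$ spectrum follows S.~Baluyot, V.~Chandee and X.~Li \cite{BCL}. Replacing the Kuznetsov formula by Cauchy's inequality for Poincar\'e series on $\mathrm{SL}_2(\bR)$ follows L.~Grimmelt and J.~Merikoski \cite{GM}.

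In Section \ref{s2} we reduce the density to a sum over primes. In Section \ref{s3} we evaluate the Kloosterman sums in the Petersson formula and extract the second main term. The remaining terms are bounded in mean square over the weight in Section \ref{s4}, and on average in Section \ref{s5}. The theorems are proved in Section \ref{s6}, and Section \ref{s7} describes what remains open.

\subsection*{Notation}
We assume GRH from now on. Throughout, $K$ is large, $k\asymp K$, $\cL=\log K^2$ and $\chi=\chi_{-4}$. We write $A\lesssim B$ for $A\ll K^\ve B$, where the small number $\ve$ may change from line to line. A quantity is \emph{negligible} if it is $O_A(K^{-A})$ for all $A$. A function of variables in dyadic ranges is \emph{flat} if all its derivatives $\prod(x_i\partial_{x_i})^{j_i}$ are $\lesssim1$. By Mellin inversion, the variables of a flat function can be separated at a cost $\lesssim1$. Finally $r(n)=\#\{a\in\bZ[i]:|a|^2=n\}$, and $\zeta_{\bQ(i)}$ is the Dedekind zeta function.

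\section{Spinor $L$-functions}\label{s2}

\subsection{Basic Facts}
By \cite{An}, the function $\Lambda(s,F)=\Gamma_\bC(s+\frac12)\Gamma_\bC(s+k-\frac32)L(s,F)$ is invariant under $s\mapsto1-s$. It is entire if $F\notin H_k^*$, and then the four local parameters at $p$ have modulus one \cite{We}. Let $c_m(p;F)$ be the sum of their $m$-th powers, and let $\tau(p;F)$ be the $p$-th coefficient of $L(s,F;\mathrm{std})$. From \cite[Section 2]{Zh} we recall that
\begin{equation}\label{c1}
a_F(pI)=a_F(I)\Big(c_1(p;F)-\frac{1+\chi(p)}{\sqrt p}\Big),\qquad c_2(p;F)=c_1(p;F)^2-2\tau(p;F)-2 .
\end{equation}
We put
\[
\Delta_k(p)=\sum_{F\in H_k}\omega_F\Big(c_1(p;F)-\frac{1+\chi(p)}{\sqrt p}\Big).
\]

The lift $F_f$ of an eigenform $f$ of weight $2k-2$ has $L(s,F_f)=\zeta(s+\frac12)\zeta(s-\frac12)L(s,f)$ and $\omega_{F_f}\asymp k^{-3}L(\frac12,f\times\chi)/L(1,\mathrm{sym}^2f)$; see \cite[Section 1]{Bl}. The sum of the last quotient over $f$ is $\asymp k$. Indeed, in the approximate functional equation and the classical Petersson formula only the diagonal is non-negligible. Hence
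\begin{equation}\label{SK}
\omega_k^*:=\sum_{F\in H_k^*}\omega_F\asymp k^{-2}.
\end{equation}
There are $O(\log(K+|t|))$ zeros in a unit interval at height $t$. So for $R\asymp K^2$ and $\hat\Phi$ supported in a fixed interval,
\begin{equation}\label{Dlift}
D(F;\Phi;R)=2\,\delta_{F\in H_k^*}\sum_\rho\Phi\Big(\frac{\rho\log R}{2\pi i}\Big)+O(\|\hat\Phi\|_{C^2}\log K),
\end{equation}
where $\rho$ runs over the non-trivial zeros of $\zeta$.

\subsection{The Explicit Formula}
Let $\operatorname{supp}\hat\Phi\subset[-\alpha,\alpha]$ with $\alpha<3$. We modify $\Phi$ so that the lifts become invisible. Let $\xi(s)$ and $\xi(s,\chi)$ be the entire completions of $\zeta(s)$ and $L(s,\chi)$, and set
\[
G(s)=(1-s)(1-2s)\xi(s)\xi(s,\chi),\qquad \mathcal M(s)=G(s)G(-s)/G(0)^2 .
\]
The inverse Mellin transform $\varpi$ of $\mathcal M$ satisfies $x^j\varpi^{(j)}(x)\ll\min(x,1/x)^A$ and $\int\varpi(x)\,dx/x=1$. Define
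\begin{equation}\label{phi}
\phi(x)=\int_0^\infty\hat\Phi\Big(\frac{\log y}{\cL}\Big)\varpi\Big(\frac xy\Big)\frac{dy}y,\qquad\text{so that}\qquad
\tilde\phi(s)=\cL\,\Phi\Big(\frac{s\cL}{2\pi i}\Big)\mathcal M(s)
\end{equation}
is its Mellin transform. We have $\phi(x)=\hat\Phi(\log x/\cL)+O(1/\cL)$, and $\phi$ decays rapidly for $x>K^{2\alpha}$. In vertical strips, $\tilde\phi(s)\lesssim K^{2\alpha|\Re s|}(1+|s|)^{-A}$.

\begin{lemma}\label{primes}
For $\psi$ primitive modulo $q$ and $\Re s=\frac34$,
\[
\Pi_\psi(s):=\sum_p\psi(p)\phi(p)p^{s-1}\log p=\delta_{\psi=1}\tilde\phi(s)+O\big(K^{\alpha/2+\ve}(q|s|)^\ve\big).
\]
For $\psi\in\{1,\chi\}$ we have $\Pi_\psi(1)\lesssim K^{2\alpha/3}$.
\end{lemma}

\begin{proof}
Including prime powers, $\Pi_\psi(s)$ becomes $\frac1{2\pi i}\int-\frac{L'}L(1-s+w,\psi)\tilde\phi(w)\,dw$. For the first claim we move to $\Re w=\frac14+\ve$ and bound the prime powers trivially. For the second, $\tilde\phi$ cancels the pole at $w=1$ and the poles at the zeros, so we may move to $\Re w=\frac13$. The squares of primes are treated in the same way, using $\frac{\zeta'}\zeta(2w)$ and $\tilde\phi(\frac12)=0$. The higher powers are bounded trivially.
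\end{proof}

\begin{lemma}\label{explicit}
We have
\[
\cD_k^\flat(\Phi;K^2)=\hat\Phi(0)-\frac{\Phi(0)}2-\frac2\cL\sum_p\Delta_k(p)\phi(p)\frac{\log p}{\sqrt p}+o(1).
\]
Also $\cD_k^\flat(\Phi;k^2)=\cD_k^\flat(\Phi;K^2)+o(1)$.
\end{lemma}

\begin{proof}
Let $F\notin H_k^*$. Since $\mathcal M(it)=1+O(t^2)$, the number $D(F;\Phi;K^2)$ differs from $\cL^{-1}\sum\tilde\phi(\rho_F-\frac12)$ by $O(1/\cL)$. By the explicit formula and Stirling's formula, the latter equals
\[
\hat\Phi(0)-\frac2\cL\sum_{m\ge1}\sum_pc_m(p;F)\phi(p^m)\frac{\log p}{p^{m/2}}+O(1/\cL).
\]
The terms with $m\geq3$ give $O(1/\cL)$. By \eqref{c1} and GRH, $\sum_{p\le x}c_2(p;F)p^{-1}\log p=-\log x+O(\log\log K)$, so the terms with $m=2$ give $\frac12\Phi(0)+o(1)$. In the terms with $m=1$, the part $(1+\chi(p))/\sqrt p$ of $c_1(p;F)$ gives $-\Phi(0)+o(1)$.

We now sum over $F$ and restore the lifts in $\Delta_k(p)$. They contribute
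\[
\sum_f\omega_{F_f}\sum_p\Big(\sqrt p+\lambda_f(p)-\frac{\chi(p)}{\sqrt p}\Big)\phi(p)\frac{\log p}{\sqrt p}\lesssim K^{2\alpha/3-2},
\]
by \eqref{SK}, Lemma \ref{primes} and GRH for $L(s,f)$. This proves the first claim.

Changing $K^2$ to $k^2$ alters $D$ by $\ll\cL^{-1}\sum(1+|\Im\rho_F|\cL)^{-2}$. This is $o(1)$, by Littlewood's bound $O(\log K/\log\log K)$ for the number of zeros with $|\Im\rho_F|\le1/\log\log K$.
\end{proof}

\section{The Petersson Formula}\label{s3}

\subsection{Complex Coordinates}
We identify $\bR^2$ with $\bC$. The matrices $C\in M_2(\bZ)$ are then the maps $z\mapsto\frac12(az+b\bar z)$ with $a,b\in\bZ[i]$ and $a\equiv b\bmod 2$. We always write
\[
c=\det C,\qquad\beta=|b|^2,\qquad\nu=|a|^2=\beta+4c .
\]
Let $\Kl(n;C)=\sum_De(\tr(AC^{-1}+nC^{-1}D))$ be the symplectic Kloosterman sum. Here $D$ runs modulo $C\,\mathrm{Sym}_2(\bZ)$ over the matrices with $\left(\begin{smallmatrix}A&*\\C&D\end{smallmatrix}\right)\in\mathrm{Sp}_4(\bZ)$. The sum is real, and $|\Kl(n;C)|\le|c|^{3/2}$. For $c>0$ and $\ell=k-\frac32$, put
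\[
\cJ_k(n;C)=\int_0^{\pi/2}J_\ell(x_+\sin\theta)J_\ell(x_-\sin\theta)\sin\theta\,d\theta,\qquad x_\pm=\frac{2\pi\sqrt n\,(|a|\pm|b|)}c .
\]
We apply Kitaoka's formula \cite[Lemma 1]{Bl} to the pair $(pI,I)$. There is no diagonal term, and the rank 1 term is $O(e^{-k})$ by \cite[Section 4.1]{Zh}. The map $C\mapsto\diag(1,-1)C$ reduces the rank 2 term to $c>0$. Thus
\begin{equation}\label{Kit}
\Delta_k(p)=2\pi^2\sum_{\det C>0}\frac{\Kl(p;C)}{c^{3/2}}\cJ_k(p;C)+O(e^{-k})=\Delta_k^0(p)+\Delta_k^1(p)+O(e^{-k}),
\end{equation}
where $\Delta_k^0$ collects the terms with $b=0$ and $\Delta^1_k$ those with $b\neq0$.

We have $x_-\le8\pi\sqrt{p/\nu}$ and $|J_\ell(x)|\le\min(1,(3x/2\ell)^\ell)$. So the terms with $\nu>K^{\ve-2}p$ are negligible. In the remaining terms $p\nmid c$.

Let $P_j$ be the Legendre polynomial. Gegenbauer's addition theorem \cite[Chapter XI]{Wa} gives
\[
J_\ell(x)J_\ell(y)=\frac{\sqrt{xy}}\pi\int_{-1}^1P_{k-2}(u)\frac{\sin\xi}\xi\,du,\qquad \xi^2=x^2+y^2-2xyu .
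\]
Also $\int_0^{\pi/2}\sin(\xi\sin\theta)\sin\theta\,d\theta=\frac\pi2J_1(\xi)$. Therefore
\begin{equation}\label{Leg}
\Delta_k^1(n)=4\pi^3\sqrt n\sum_{c\geq1}\sum_{b\ne0}\frac{\cK(n;b,c)}{c^2}\int_{-1}^1P_{k-2}(u)\frac{J_1(\xi)}\xi\,du,\qquad\xi=\frac{4\pi}c\sqrt{n(\beta+2c(1-u))},
\end{equation}
where $\cK(n;b,c)$ is the sum of $\Kl(n;C)$ over all $C$ with the given $b$ and $c$.

\subsection{Symplectic Kloosterman Sums}
Let $e_p$ be the additive characters of $\bQ_p$ with $e(x)=\prod_pe_p(x)$ on $\bQ$. For $C\in M_2(\bZ_p)$ with $c\neq0$, put
\[
\Kl_p(Q,T;C)=\sum_Se_p(\tr(QS'+TS)),\qquad S=C^{-1}D,\quad S'=AC^{-1},
\]
with the local analogue of the summation above, and $\Kl_p(n;C)=\Kl_p(I,nI;C)$. Then $\Kl=\prod_p\Kl_p$. If $D\in\mathrm{GL}_2(\bZ_p)$, we may take $S'=D^{-\top}C^{-1}$. For $U,V\in\mathrm{GL}_2(\bZ_p)$ and $u\in\bZ_p^\times$ we have
\[
\Kl_p(Q,T;UCV)=\Kl_p(U^{-1}QU^{-\top},V^{-\top}TV^{-1};C),\qquad\Kl_p(uQ,T;C)=\Kl_p(Q,uT;C).
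\]
In particular,
\begin{equation}\label{inv}
\Kl_p(n;\lambda_1C\lambda_2)=\Kl_p(n/\Nm(\lambda_1\lambda_2);C)\qquad(\lambda_1,\lambda_2\in\bZ_p[i]^\times).
\end{equation}
We write $S_p(m,n;q)=\sum_{x\in(\bZ_p/q)^\times}e_p((mx+n/x)/q)$.

\begin{lemma}\label{odd}
Let $p$ be odd and $n\in\bZ_p^\times$. With $g$ running over $p,p^2,\dots$, we have
\[
\Kl_p(n;C)=S_p(\beta,n;c)+\sum_{g\mid(b,c)}\chi(g)g\,S_p\Big(\frac\beta{g^2},n;\frac cg\Big)+\sum_{g\mid(a,c)}\chi(g)g\,S_p\Big(\frac\nu{g^2},n;\frac cg\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $p\mid c$. Let $c_p$ be the $p$-part of $c$, and put
\[
\cT(b)=\sum_{\lambda\in\bZ_p[i]/c,\ \Nm\lambda\equiv n}e_p(\Tr(\lambda\bar b)/c).
\]
Detect the congruence by additive characters and evaluate the Gauss sum in $\lambda$. This shows that $\chi(c_p)\cT(b)$ is the sum of the first two terms in the lemma. Moreover $S_p(\beta,n;c)=S_p(\nu,n;c)$, and this vanishes if $p\mid C$. So it is enough to prove that $\chi(c_p)\Kl_p$ equals $\cT(b)$ if $p\nmid a$, equals $\cT(a)$ if $p\nmid b$, and equals $\cT(a)+\cT(b)$ if $p\mid C$. The second case follows from the first on replacing $C$ by $C\diag(1,-1)$.

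Let $p\nmid a$. Write $C=U\diag(1,c)V$ with $\det UV=1$. Let $u$ be the second row of $U^{-1}$ and $v$ the second column of $V^{-1}$, viewed in $\bZ_p[i]$. Then $\Kl_p=S_p(\Nm u,n\Nm v;c)$. From $cC^{-1}\equiv vu^\top\bmod c$ we get $\bar a\equiv v\bar u$ and $-b\equiv vu$. If $p$ is inert, then $u$ and $v$ are units, and $\Kl_p=S_p(\beta,n;c)=\chi(c_p)\cT(b)$. If $p$ splits, write $u=(u_1,u_2)$ and $v=(v_1,v_2)$ in $\bZ_p[i]=\bZ_p^2$. As $p\nmid a$, we may assume that $v_1u_2$ is a unit. Then $\cT(b)=S_p(u_1v_1,nu_2v_2;c)=S_p(u_1u_2,nv_1v_2;c)$, as required.

Let $p\mid C$, and write $M_2=M_2(\bZ_p)$. For symmetric $S$ with $D=CS$ integral, consider
\[
\sum_{X\in M_2/M_2C}e_p(\tr(2XC^{-1}-XSX^\top)).
\]
If $D$ is singular modulo $p$, choose a primitive row $y$ with $yD\equiv0\bmod p$. Shifting a suitable row of $X$ by $yC/p$ shows that the sum vanishes. Otherwise the shift $X\mapsto X+D^{-\top}$ shows that it equals $e_p(\tr S')$ times the square of a non-degenerate Gauss sum. That square is $\chi(c_p)c_p$.

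We insert this in $\Kl_p$ and sum over all such $S$. With $\mathfrak m=\{RC+(RC)^\top:R\in M_2\}$ we get
\[
\chi(c_p)\Kl_p=c_p\,[\mathrm{Sym}_2(\bZ_p):\mathfrak m]\int_{X^\top X\in nI+\mathfrak m}e_p(2\tr XC^{-1})\,dX .
\]
Here $X$ is invertible, because $\mathfrak m\subset pM_2$. By Hensel's lemma, the domain has volume $2(1-\chi(p)/p)/[\mathrm{Sym}_2(\bZ_p):\mathfrak m]$. If $X^\top X=nI+RC+(RC)^\top$, then iterating $X\mapsto X-X^{-\top}RC$ gives an exact solution of $X^\top X=nI$ in $X+M_2C$. The exact solutions form one orbit under left multiplication by $O_2(\bZ_p)$, so they are equidistributed among these classes. They are the maps $z\mapsto\lambda z$ and $z\mapsto\lambda\bar z$ with $\Nm\lambda=n$. For these maps $2\tr XC^{-1}$ equals $\Tr(\lambda\bar a)/c$ and $-\Tr(\lambda\bar b)/c$ respectively. Each sum $\cT$ has $c_p(1-\chi(p)/p)$ terms, so the result is $\cT(a)+\cT(b)$.
\end{proof}

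At $p=2$ a weaker statement suffices. Write $C=EC_0$, where $E$ is a power of $2$ and $2\nmid C_0$. Let $M_C(s)$ be the sum of $e_2(\tr S')$ over those $S$ with $\tr S\equiv s$. Then $\Kl_2(n;C)=\sum_{s\in\bQ_2/\bZ_2}M_C(s)e_2(ns)$ for all $n\in\bZ_2$. For a power $g_0$ of $2$ dividing $c$, and $x\in\bZ_2$, put
\[
w_{g_0}(x;C)=e_2\Big(-\frac{\beta x}{cg_0}\Big)\cdot
\begin{cases}M_C(0)&\text{if $c/g_0$ is odd,}\\ M_C(g_0/cx)&\text{if $c/g_0$ is even and $x$ is odd,}\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{two}
We have $M_C(s)\ll E^2$. The function $w_{g_0}(x;C)$ vanishes unless $E\le g_0\le2E^2$. For given $E$ and $g_0$, it depends only on $x$ and $C_0$ modulo $4g_0$.
\end{lemma}

\begin{proof}
After multiplying by units of $\bZ[i]$, we may assume that the upper left entry $c_{11}$ of $C_0$ is odd. Elimination gives $C_0=U\diag(1,f)V$ with $f=\det C_0$ and $U,V\in\mathrm{SL}_2(\bZ_2)$. The entries of $U$ and $V$ are polynomials in $1/c_{11}$ and the entries of $C_0$. Write the forms $U^{-1}U^{-\top}$ and $V^{-\top}V^{-1}$ as $Q=[q_1,q_2,q_4]$ and $T=[t_1,t_2,t_4]$. As $t_4$ is the norm of a primitive vector, it is $\epsilon$ times a unit, with $\epsilon\in\{1,2\}$.

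The sum is now over $D=\left(\begin{smallmatrix}d_1&d_2\\fd_2&d_4\end{smallmatrix}\right)$ with $d_1,d_2\bmod E$ and $d_4\bmod Ef$, and representatives can be chosen with $\det D$ odd. The two traces are $\sigma/Ef$ and $\sigma'/Ef$, where
\[
\sigma=t_4d_4+f(t_1d_1+t_2d_2),\qquad\sigma'=\frac{f(q_1d_4-q_2d_2)+q_4d_1}{\det D}.
\]
Given $d_1$, $d_2$ and $\sigma \bmod Ef$, there are at most two values of $d_4$. So $M_C(s)\ll E^2$. The denominator of $s$ divides $Ef=c/E$, so $g_0\ge E$.

If $4\nmid f$, then $g_0\le2E^2$ and $M_C(s)$ is determined by $C_0$ modulo $4E$. Also $\beta x/cg_0=\beta_0x/fg_0$, where $\beta_0=\beta/E^2$. The claim follows in this case.

Let $4\mid f$. Then $d_4$ is odd, and $\sigma=\epsilon/x$ with $x$ odd. So $g_0=\epsilon E$, and we may use $x\bmod Ef$ as a variable in place of $d_4$. We have
\[
\sigma'=\frac{q_4}{d_4}+\frac{fQ(d_4,-d_2)}{d_4\det D},\qquad q_4t_4\equiv\tr(C_0^\top C_0)\equiv\beta_0\bmod f .
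\]
Hence $\sigma\sigma'=\beta_0+fR$. Here $R$ is a polynomial over $\bZ$ in $f$, the $d_i$, $1/d_4$, $1/\det D$ and the coefficients of $Q$ and $T$. It follows that
\[
\frac\sigma{Ef}=\frac{g_0}{cx},\qquad\frac{\sigma'}{Ef}=\frac{\beta x}{cg_0}+\frac{xR}{g_0}.
\]
For fixed $d_1,d_2$, the class of $R$ modulo $g_0$ depends only on $x$ and $C_0$ modulo $2g_0$. Let $w'(x)=\sum_{d_1,d_2}e_2(xR/g_0)$. Then $w_{g_0}(x;C)$ equals $w'(x)$ if $\epsilon=1$, and $w'(x)+e_2(\beta_0/4)w'(x+Ef/2)$ if $\epsilon=2$. This proves the claim.
\end{proof}

Let $\bg=(E,g_0,g_1,g_2)$ run over the tuples in which $E$ and $g_0$ are powers of $2$ with $E\le g_0\le2E^2$, and $g_1,g_2$ are odd and coprime. Put $g=g_0g_1g_2$, $q=c/g$ and $\kappa=\beta/g^2$.

\begin{lemma}\label{global}
For $(n,c)=1$ we have
\begin{equation}\label{Kformula}
\cK(n;b,c)=\sum_{\bg}g\,r(\nu/g_1^2)\sideset{}{^*}\sum_{x\bmod q}w(x,q)\,e\Big(\frac{\kappa x+n\bar x}q\Big),
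\end{equation}
where the sum is restricted by $g\mid c$, $E^2\mid c$, $Eg_2\mid b$ and $E^2g_1^2\mid\nu$. Here $w(x,q)=e(4x\overline{g_0g_2}/g_1)\,w_0$ with $w_0\ll E^2/g_0$. The number $w_0$ depends only on $\bg$, $b$, $x\bmod4g_0$ and the class of $\nu$ in $\bQ_2^\times/(1+16g_0\bZ_2)$. The function $x\mapsto w(x,q)e(\kappa x/q)$ on $\bZ$ has period $q$.
\end{lemma}

\begin{proof}
Multiply the local formulas. The terms from the last sum in Lemma \ref{odd} make up $g_1$, and those from the middle sum make up $g_2$. Let $g_p$ be the $p$-part of $g$, and replace the local variable $x$ by $xg_p/g$. The local phases become $e_p((\kappa x+n/x)/q)$, with an extra factor $e_p(4x/g)$ if $p\mid g_1$. Each local function of $x$ has period $q$.

We then sum over the $r(\nu/g_1^2)$ values of $a$ that are divisible by $g_1$. We may replace $w_{g_0}(x/g_1g_2;C)$ by its average over $a,ia,-a,-ia$. In this average a term counts as zero unless $C$ is integral with the prescribed $E$. Take $(\lambda_1,\lambda_2)=(1/\bar\lambda,\lambda)$ in \eqref{inv}. It shows that $w_{g_0}$ is invariant under $a\mapsto a\lambda/\bar\lambda$ for $\lambda\in\bZ_2[i]^\times$, with $b$ fixed. By Hilbert's Theorem 90, these quotients and $i$ generate the group of elements of norm one. So the average depends on $a$ only through $\nu$. By Lemma \ref{two} it is also invariant under multiplication of $a$ by $1+8g_0\bZ_2$, and the squares of these elements fill $1+16g_0\bZ_2$. We let $w_0$ be this average times $\chi(g_1g_2)/g_0$.
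\end{proof}

We record two consequences for $b\neq0$. First, $g\mid2\beta$, and
\begin{equation}\label{count}
\text{for given $\bg$, the number of $b$ with $\beta\asymp B$ that occur is }\lesssim B/(E^2g_1g_2^2).
\end{equation}
Second, Fourier expansion of $w_0$ modulo $4g_0$ gives
\begin{equation}\label{Four}
w(x,q)e(\kappa x/q)=\sum_y\hat w_y(q)\,e(\kappa_qx/q),\qquad\kappa_q=\kappa+\frac{yq}{4g}.
\end{equation}
Here $y$ runs over $4g_0$ integers depending only on $\bg$, and $\hat w_y(q)\ll E^2/g_0$. By periodicity, $\hat w_y(q)=0$ unless $\kappa_q\in\bZ$.

\subsection{The Second Main Term}

\begin{proposition}\label{main}
For $\alpha<3$ we have
\[
-\frac2\cL\sum_p\Delta_k^0(p)\phi(p)\frac{\log p}{\sqrt p}=\int_1^\infty\hat\Phi(y)\,dy+O(1/\cL).
\]
\end{proposition}

\begin{proof}
If $b=0$, then $C$ is multiplication by some $\lambda\in\bZ[i]$, and $x_\pm=x=4\pi\sqrt{p/c}$. Comparing power series gives $\cJ_k=\frac1{2x}\int_0^{2x}J_{2\ell}(t)\,dt$. By the Mellin--Barnes integral,
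\[
\int_0^{2x}J_{2\ell}(t)\,dt=\frac1{2\pi i}\int_{(2)}G_k(s)\Big(\frac pc\Big)^s\frac{ds}s,\qquad G_k(s)=(4\pi)^{2s}\frac{\Gamma(k-1-s)}{\Gamma(k-1+s)}\ll(K+|s|)^{-2\Re s}.
\]
For $(n,c)=1$, expand $\Kl(n;\lambda)=\sum_\psi\widehat\Kl(\psi;\lambda)\psi(n)$ over the primitive characters of conductor dividing $c$. The terms with $p\mid c$ are negligible. So, up to a negligible error,
\begin{equation}\label{Zint}
\sum_p\Delta_k^0(p)\phi(p)\frac{\log p}{\sqrt p}=\frac\pi8\sum_\psi\frac1{2\pi i}\int_{(2)}Z_\psi(s)G_k(s)\Pi_\psi(s)\frac{ds}s,\qquad Z_\psi(s)=2\sum_{\lambda\ne0}\frac{\widehat\Kl(\psi;\lambda)}{(\Nm\lambda)^{1+s}}.
\end{equation}
Write $\psi=\psi_p\psi^{(p)}$, where $\psi_p$ is the $p$-component. By \eqref{inv},
\[
Z_\psi(s)=8\prod_p\sum_{\fa\mid p^\infty}\widehat\Kl_p(\psi_p;\fa)\,\overline{\psi^{(p)}}(\Nm\fa)\,(\Nm\fa)^{-1-s},
\]
with $\fa$ running over ideals of $\bZ[i]$. For odd $p$ and $\fa\ne(1)$, Lemma \ref{odd} gives
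\[
\Kl_p(n;\fa)=\Big(1-\frac{\chi(p)}p\Big)\Nm\fa+\begin{cases}\chi(p^j)p^jS(4,n;p^j)&\text{if }\fa=(p^j),\\0&\text{otherwise.}\end{cases}
\]

Let $\sigma=\Re s\ge\frac34$. If $\psi_p$ is trivial, the Euler factor is that of $L(s,\bar\psi)L(s,\bar\psi\chi)$ times $1+O(p^{-1-\sigma})$. If $\psi_p$ has conductor $p^j>1$, only $\fa=(p^j)$ contributes, and the factor is $O(p^{-j(1+2\sigma)})$. At $p=2$, the function $\Kl_2(n;\fa)$ has period $2E$, and its mean square is $O(E^5)$ by Lemma \ref{two}. Thus $\sum_{\psi_2}|\widehat\Kl_2(\psi_2;\fa)|\ll E^3$, while $\Nm\fa\geq E^2$.

It follows that $Z_\psi$ is holomorphic for $\sigma\ge\frac34$, except possibly for a simple pole at $s=1$ when $\psi\in\{1,\chi\}$. By GRH, $\sum_\psi\operatorname{cond}(\psi)^\ve|Z_\psi(s)|\ll|s|^\ve$ away from this pole. We move the contour to $\sigma=\frac34$. By Lemma \ref{primes}, the right side of \eqref{Zint} is
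\begin{equation}\label{Z1}
\frac\pi8\cdot\frac1{2\pi i}\int_{(3/4)}Z_1(s)G_k(s)\tilde\phi(s)\frac{ds}s+O\big(K^{2\alpha/3-2+\ve}+K^{\alpha/2-3/2+\ve}\big).
\end{equation}

It remains to find $Z_1(0)$. For odd $p$, the Euler factor of $Z_1/\zeta_{\bQ(i)}$ is
\[
1-\frac{\chi(p)}p+\frac{\chi(p)}p(1-p^{-s})(1-\chi(p)p^{-s})\Big(1+\frac{p^{-2s}}{p-1}\Big).
\]
For $\sigma\ge-\frac18$ this is $1-(1+\chi(p))p^{-1-s}+p^{-1-2s}+O(p^{-3/2})$. At $s=0$ it equals $1-\chi(p)/p$.

At $p=2$ we claim that $\widehat\Kl_2(1;\fa)=\Nm\fa$ when $4\mid\fa$. This number is the average of $\Kl_2(uI,nI;\lambda)$ over units $u$ and $n$. Since $\tr S'=\tr S/\det D$, it counts the $S$ with $2\tr S\in\bZ_2$. Let $j\geq2$. For $\lambda=2^j$, write $2^jS=\left(\begin{smallmatrix}s_1&s_2\\s_2&s_4\end{smallmatrix}\right)$. The conditions are that $s_1+s_2$ is odd and $2^{j-1}\mid s_1+s_4$, which gives $4^j$ solutions. For $\lambda=2^j(1+i)$, write $2^{j+1}S$ in the same way. The conditions are that all $s_i$ are odd and $2^j\mid s_1+s_4$, which gives $2\cdot4^j$ solutions. This proves the claim. So the Euler factor of $Z_1/\zeta_{\bQ(i)}$ at $2$ is a polynomial in $2^{-s}$ with value $1$ at $s=0$.

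Altogether
\[
Z_1(s)=8\,\frac{\zeta_{\bQ(i)}(s)\,\zeta(1+2s)}{\zeta_{\bQ(i)}(1+s)}A(s),
\]
where $A$ is holomorphic and bounded for $\sigma\ge-\frac18$, and $A(0)=1$. Hence $Z_1(0)=8\cdot(-\frac14)\cdot\frac2\pi=-\frac4\pi$.

In \eqref{Z1} we move to $\sigma=1/\cL$. There $\tilde\phi(s)\ll\cL(1+\cL|s|)^{-A}$, and $Z_1(s)G_k(s)=K^{-2s}(Z_1(0)+O(|s|(1+|s|)^{O(1)}))$. So \eqref{Z1} equals
\[
-\frac12\int_{K^2}^\infty\phi(x)\frac{dx}x+O(1)=-\frac\cL2\int_1^\infty\hat\Phi(y)\,dy+O(1).\qedhere
\]
\end{proof}

\section{The Mean Square over the Weight}\label{s4}

Let $V$ be real, flat and supported in $[\frac12,2]$. Put
\[
S_k=\sum_p\Delta_k^1(p)V\Big(\frac pP\Big)\frac{\log p}{\sqrt p},\qquad X=\frac P{K^2}.
\]
In \eqref{Leg} we may restrict to $c,\beta\lesssim X$.

\begin{proposition}\label{ms}
If $P\le K^{4-\delta}$ for a fixed $\delta>0$, then $\sum_{K\le k\le2K}|S_k|^2\lesssim P^2K^{-6}$.
\end{proposition}

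\begin{proof}
Write $\cK(n;b,c)=\sum_{\psi\bmod c}\widehat\cK(\psi;b,c)\psi(n)$ for $(n,c)=1$. We first show that, for any numbers $y_b$ supported on $\beta\asymp B$,
\begin{equation}\label{ls}
\sum_{\psi\bmod c}\Big|\sum_by_b\widehat\cK(\psi;b,c)\Big|\lesssim c\Big(1+\frac Bc\Big)^{1/2}\Big(\sum_{E=2^j}E^2\sum_{E\mid b}|y_b|^2\Big)^{1/2}.
\end{equation}
There are $\lesssim1$ tuples $\bg$ for given $c$. By Cauchy's inequality and Parseval's identity modulo $q$, the square of the contribution of one tuple is at most
\[
g^2q\sum_{x\bmod q}\Big|\sum_by_b\,r(\nu/g_1^2)\,w(x,q)e(\kappa x/q)\Big|^2 .
\]
Let $x$ run modulo $4g_0q$ instead, and split it into classes modulo $4g_0$. For two values $b,b'$ that occur, $4g_0(\kappa-\kappa')$ is an integer. Orthogonality therefore forces $c\mid4(\beta-\beta')$. The last display is then $\lesssim c^2(E^2/g_0)^2(1+B/c)\sum_{E\mid b}|y_b|^2$, and \eqref{ls} follows because $g_0\geq E$.

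By duality, it suffices to show that $\sum_kx_kS_k\lesssim X/K$ whenever $\sum|x_k|^2=1$. Let
\[
f=\sum_kx_kP_{k-2},\qquad z=1+\frac\beta{2c},\qquad F_b(s)=\int_{-1}^1f(u)(z-u)^s\,du .
\]
The Mellin--Barnes integral for $J_1$ gives
\begin{equation}\label{MB}
\int_{-1}^1f(u)\frac{J_1(\xi)}\xi\,du=\frac1{4\pi i}\int_{(-1/2)}\frac{\Gamma(-s)}{\Gamma(2+s)}\Big(\frac{8\pi^2p}c\Big)^sF_b(s)\,ds .
\end{equation}
For $s=-\frac12+it$ the gamma quotient is $\ll|s|^{-1}$. By Plancherel, $\int|F_b|^2dt=2\pi\int|f|^2\ll K^{-1}$.

Put $f_1(u)=\int_{-1}^uf$. Legendre's equation gives $f_1(\pm1)=0$ and $\int|f_1|^2(1-u^2)^{-1}du\ll K^{-3}$. Since $(z-u)^2\ge(z^2-1)(1-u^2)$, partial integration and Plancherel give
\[
\int\Big|\frac{F_b(s)}s\Big|^2dt=2\pi\int_{-1}^1\frac{|f_1(u)|^2}{(z-u)^2}du\ll\frac1{K^3(z^2-1)} .
\]
We have $z^2-1=\beta\nu/4c^2$. So by H\"older's inequality,
\begin{equation}\label{Fb}
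\int|F_b(s)|^2|s|^{-1+\ve}dt\lesssim K^{-2}c\,(\beta\nu)^{-1/2}.
\end{equation}

Insert \eqref{MB} in \eqref{Leg}. By GRH, on the line $\Re s=-\frac12$,
\[
\sum_p\psi(p)V(p/P)p^s\log p=\delta_{\psi=\psi_0}\int V(x/P)x^sdx+O((K|s|)^\ve).
\]
We apply \eqref{ls} to the error term, and then Cauchy's inequality in $t$ and \eqref{Fb}. For given $c$ and $\beta\asymp B$, the error term contributes
\[
\lesssim c^{-3/2}\cdot c\Big(1+\frac Bc\Big)^{1/2}\Big(\frac{Bc}{K^2\sqrt{B(B+c)}}\Big)^{1/2}\lesssim\frac{X^{1/2}}{Kc^{1/2}}.
\]
The sum over $c\lesssim X$ is $\lesssim X/K$.

The main term for $\psi_0$ leads to $\int f(u)\Psi(z-u)\,du$, where $\Psi(v)=\int V(x/P)J_1(\xi)\xi^{-1}dx$ and $\xi^2=32\pi^2xv/c$. Since $\xi$ depends only on $xv$, partial integration in $x$ gives $v^j\Psi^{(j)}(v)\lesssim P$. Apply the operator $\partial_u(1-u^2)\partial_u$ to $\Psi(z-u)$ a total of $A$ times, and use $1-u^2\le2(z-u)$. The result is $\lesssim P(1+(z-1)^{-A})$, while the eigenvalues of the operator on the $P_{k-2}$ have size $K^2$. As $z-1\ge1/2c\gg K^{-2+\delta/2}$, this term is negligible.
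\end{proof}

\section{The Average over the Weight}\label{s5}

We keep the notation of Section \ref{s4} and put $Y=P/K^4=X/K^2$.

\begin{proposition}\label{av}
If $P\le K^{14/3}$, then $\langle S_k\rangle_K\lesssim X^{3/4}K^{-2}=(P/K^{14/3})^{3/4}$.
\end{proposition}

We may assume that $X\geq1$. Note that $Y^{3/2}/K=(X^{3/4}K^{-2})^2$ and $Y/K\le X^{3/4}K^{-2}$, so errors of these two sizes are acceptable.

\subsection{Summing the Bessel Functions}
Let $f(u)=K^{-1}\sum_{j\ge0}\Omega(\frac{j+2}K)P_j(u)$. Then
\[
K^{-1}\sum_{k\text{ even}}\Omega(k/K)P_{k-2}(u)=\tfrac12(f(u)+f(-u)).
\]
We have
\[
P_j(\cos\theta)=\frac2\pi\int_0^{\pi/2}\frac{\sin(2j+1)t}{\sin t}\,d\varphi,\qquad\text{where }\cos t=\cos\tfrac\theta2\cos\varphi .
\]
Poisson summation in $j$ therefore gives $f(u)\ll(1+K^2(1-u))^{-A}$ on $[-1,1]$. So up to a negligible error we may replace $f(1-v)$ by a smooth truncation $f_0(v)$ to $0\le v\le K^{\ve-2}$. By Markov's inequality for polynomials, $f_0^{(j)}\ll K^{2j}$. By orthogonality, every fixed moment of $f_0$ is negligible.

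Let $d\mathfrak n=f_0(0)\delta_0+f_0'(v)\,dv$, a measure of total variation $\lesssim1$. In \eqref{Leg} we have $J_1(\xi)/\xi=\frac c{16\pi^2n}\partial_uJ_0(\xi)$. After partial integration we obtain, up to a negligible error,
\begin{equation}\label{avS}
\frac1K\sum_k\Omega\Big(\frac kK\Big)S_k=\frac\pi8\sum_p\frac{\log p}pV\Big(\frac pP\Big)\sum_{c,\beta\lesssim X}\frac{\cK(p;b,c)}c(I_+-I_-),
\end{equation}
where
\[
I_+=\int J_0\Big(\frac{4\pi}c\sqrt{p(\beta+2cv)}\Big)d\mathfrak n(v),\qquad I_-=\int J_0\Big(\frac{4\pi}c\sqrt{p(\nu-2cv)}\Big)d\mathfrak n(v).
\]
The formula $J_0(x)=\frac1\pi\int_\bR\sin(x\cosh t)\,dt$ gives
\begin{equation}\label{Iplus}
I_+=\frac1\pi\Im\int_0^\infty e\Big(\frac{\beta z}c+\frac p{cz}\Big)\Theta(z)\frac{dz}z,\qquad\Theta(z)=\int e(2vz)\,d\mathfrak n(v).
\end{equation}
The same holds for $I_-$, with $\nu$ and $\Theta(-z)$ in place of $\beta$ and $\Theta(z)$. Partial integration in $v$ shows that $\Theta$ is flat. It also gives $\Theta(z)=-4\pi iz\int f_0(v)e(2vz)\,dv$. By Taylor's formula, $\Theta(z)/z$ is then negligible for $|z|\le K^{2-2\ve}$.

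We split smoothly into dyadic ranges $z\asymp Z$ and $c\asymp C$, and sharply into ranges $\beta\asymp B$. (From now on $C$ is a number.) Partial integration in $z$ shows that a piece of $I_+$ is negligible unless
\begin{equation}\label{range}
K^2\lesssim Z\lesssim\max\big(C/B,\sqrt{P/B}\big).
\end{equation}
In particular
\begin{equation}\label{range2}
B\lesssim Y,\qquad BZ\lesssim X,\qquad P/Z\lesssim X .
\end{equation}
In the same way, $I_-$ is negligible unless $\nu\lesssim Y$.

Consider first all terms with $c,\beta\lesssim Y$. We have $I_\pm\lesssim c^{1/2}(P\beta)^{-1/4}$. By \eqref{Kformula}, \eqref{Four} and Weil's bound, $\cK\lesssim c^{1/2}\sum_\bg E^2g^{1/2}$. Both $c$ and $\beta$ are divisible by $E^2g_1g_2$. So these terms contribute $\lesssim Y^{7/4}P^{-1/4}=Y^{3/2}/K$.

We are left with $I_+$ and $B\le C\lesssim X$. Insert \eqref{Kformula}, whose right side is defined for all $n$, and replace $\log p$ by $\Lambda(n)$. By \eqref{count}, \eqref{Four} and Weil's bound, the added prime powers contribute $\lesssim P^{-1/2}YX^{1/2}=Y/K$. We then write $\Lambda=\mu*\log$ and replace $z$ by $z/g$. It remains to bound the sum over $\bg$ of
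\begin{multline}\label{Sigma}
\Sigma=\sum_{m,n}\frac{\mu(m)\log n}{mn}V\Big(\frac{mn}P\Big)U\Big(\frac n{N_1}\Big)\sum_{\beta\asymp B}\sum_q\frac{r(\nu/g_1^2)}qU\Big(\frac qQ\Big)\\
\times\sideset{}{^*}\sum_{x\bmod q}w(x,q)\int e\Big(\frac{\kappa(x+z)+mn(\bar x+1/z)}q\Big)U\Big(\frac z{gZ}\Big)\frac{dz}z .
\end{multline}
Here $Q=C/g$, the sums over $b$ and $q$ carry the restrictions of Lemma \ref{global}, and $U$ stands for various flat functions supported in $[\frac12,2]$. Put
\[
M=P/N_1,\qquad N_0=X^{3/2}/C .
\]

\subsection{The Range $N_1\ge N_0$}
Fix $\bg$, $b$ and $y$ in \eqref{Four}. For $h\ne0$ and $\kappa_q\in\bZ$, let
\[
\mathcal R(m,h,q)=e\Big(\frac{\kappa m}{hq}\Big)\sideset{}{^*}\sum_{\substack{x\bmod q\\hx\equiv-m}}e\Big(\frac{\kappa_qx}q\Big).
\]

\begin{lemma}\label{typeI}
Let $|\alpha_h|,|\lambda_q|\le1$ and $H^2\lesssim Q$. Then for real $t$,
\[
\sum_{m\asymp M}\mu(m)m^{it}\sum_{|h|\asymp H}\sum_{q\asymp Q}\alpha_h\lambda_q\mathcal R(m,h,q)\lesssim(1+|t|)^\ve(gMH)^{1/2}Q .
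\]
\end{lemma}

\begin{proof}
We treat $h>0$; the other sign is similar. Remove the condition $(x,q)=1$ by M\"obius inversion over $l\mid(x,q)$, and let $\delta=(h,q/l)$. The sum over $x$ vanishes unless $l\delta\mid m$ and $\delta\mid\kappa_q$. Since $4g^2\kappa_q=4\beta+ygq$, this forces $\delta\mid4\beta$. Write $m=l\delta m'$, $q=l\delta q'$ and $h=\delta h'$. By additive reciprocity, the resulting term is
\[
\mu(l)\,\delta\,e\Big(-\frac{m'(\kappa_q/\delta)\overline{h'}}{q'}+\frac{\kappa m'}{\delta h'q'}\Big)=\mu(l)\,\delta\,e\Big(m'\,\frac{4g(\kappa_q/\delta)\overline{q'}-yl}{4gh'}\Big).
\]
Factor $h'=h_0h_1$ with $h_0\mid(2\beta)^\infty$ and $(h_1,2\beta)=1$. There are $\lesssim1$ choices of $h_0$. Modulo $h_1$, the last numerator is $4\beta\,\overline{g\delta q'}$. So the exponential factors as
\[
e\Big(\frac{m'\overline{h_1}\eta_q}{4gh_0}\Big)e\Big(\frac{m'u\overline{q'}}{h_1}\Big).
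\]
Here $\eta_q$ is independent of $m'$ and $h_1$, and $u$ is a unit modulo $h_1$ independent of $m'$ and $q$.

Write the squarefree number $m'$ as $m_0m_1m_2$, where $m_0=(m',4gh_0)$ and $m_1=(m',h_1)$. Put $h_2=h_1/m_1$. The first factor equals $\sum_{\psi\bmod4gh_0}c_\psi(q)\psi(m_1m_2\overline{h_1})$, where $\sum_\psi|c_\psi(q)|^2=1$. The second equals $\varphi(h_2)^{-1}\sum_{\theta\bmod h_2}\tau(\bar\theta)\theta(m_0m_2u\overline{q'})$. By GRH, the sum over $m_2$ is $\lesssim(1+|t|)^\ve(M/l\delta m_1)^{1/2}$.

For any numbers $a_q$ supported on $q\ll Q$, we have
\[
\sum_{h\le H}\frac1{\varphi(h)}\sum_{\theta\bmod h}|\tau(\theta)|^2\Big|\sum_qa_q\bar\theta(q)\Big|^2=\sum_{h\le H}\ \sideset{}{^*}\sum_{x\bmod h}\Big|\sum_{(q,h)=1}a_qe\Big(\frac{xq}h\Big)\Big|^2\lesssim(H^2+Q)\sum_q|a_q|^2 .
\]
This follows from the additive large sieve, after M\"obius inversion of $(q,h)=1$. We apply it together with Cauchy's inequality in $h_2$, $\theta$ and $\psi$. For fixed $l,\delta,h_0,m_0,m_1$, and apart from the factor $(1+|t|)^\ve$, the total is
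\[
\lesssim\delta\Big(\frac M{l\delta m_1}\Big)^{1/2}\Big(\frac H{\delta h_0m_1}\Big)^{1/2}Q^{1/2}\Big(gh_0\frac Q{l\delta}\Big)^{1/2}\le\frac{(gMH)^{1/2}Q}{lm_1}.
\]
Summing over these variables proves the lemma.
\end{proof}

We apply Poisson summation to $n$ in \eqref{Sigma}. Let $G_m(n)=(mn)^{-1}V(mn/P)U(n/N_1)\log n$, so that $\hat G_m(\xi)\lesssim M^{-1}(1+N_1|\xi|)^{-A}$. For $h\neq0$, the sum over $x$ and the integral become $\mathcal R(m,h,q)\Psi(m,h,q)$, where
\[
\Psi(m,h,q)=\int\hat G_m\Big(\frac{h-m/z}q\Big)e\Big(\frac{\kappa(z-m/h)}q\Big)U\Big(\frac z{gZ}\Big)\frac{dz}z .
\]
By \eqref{range2} we may assume that $|h|\asymp H\lesssim H_0:=X/(gN_1)$. Since $N_1\ge N_0$, we have $H_0^2\lesssim Q$. There are two cases.

Suppose that $P\geq K^{\ve}CZ$, with $\ve$ large compared with the exponents implicit in the flatness of $U$. Then $h\asymp M/gZ$, and \eqref{range} gives $BZ^2\lesssim P$. Substitute $\theta=N_1(h-m/z)/q$, so that $\theta\lesssim1$ and $dz/z\ll d\theta$. The phase is $\kappa m\theta/(hN_1(h-q\theta/N_1))$, which is $\lesssim BZ^2/P\lesssim1$. Hence $M\Psi$ is flat, and $h=0$ does not occur.

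Suppose instead that $P\lesssim CZ$. Then \eqref{range} gives $BZ\lesssim C$, and $h\lesssim Q/N_1$. So $M\Psi$ is a flat function times $e(-\kappa m/hq)$. This phase is $\lesssim H_0/H$, so by stationary phase its Mellin transform has $L^1$-norm $\lesssim(H_0/H)^{1/2}$. The term $h=0$ requires $q\mid m$ and gives a Ramanujan sum, which is at most $(4\beta,q)$. Its contribution is $\lesssim1/Q\lesssim K^{-2}$, because $g\le2\beta$.

In both cases, Lemma \ref{typeI} bounds the terms with $h\ne0$ by
\[
\lesssim\frac1{MQ}\Big(\frac{H_0}H\Big)^{1/2}(gMH)^{1/2}Q=\Big(\frac XP\Big)^{1/2}=\frac1K .
\]
The coefficients in \eqref{Four} have total size $O(E^2)$. By \eqref{count}, the range $N_1\ge N_0$ therefore contributes $\lesssim Y/K$ after summing over $y$, $b$ and $\bg$.

\subsection{A Spectral Estimate}
Let $\mathbf G=\mathrm{SL}_2(\bR)$, and put
\[
\mathrm n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right),\qquad\mathrm a(y)=\diag(y^{1/2},y^{-1/2}),\qquad\bar{\mathrm n}(\tau)=\left(\begin{smallmatrix}1&0\\\tau&1\end{smallmatrix}\right).
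\]
Let $\partial_{\mathrm a}$ and $\partial_{\bar{\mathrm n}}$ be the right derivatives along the last two subgroups, and let $\mathcal C$ be the Casimir operator. Norms are taken in $L^2(\Gamma_1(N)\backslash\mathbf G)$, for a Haar measure independent of $N$.

\begin{lemma}\label{spec}
Let $N\le K^{O(1)}$ and $0<\delta\le1$, and let $\cP\in C_c^\infty(\Gamma_1(N)\backslash\mathbf G)$. Suppose that each $\Psi=(\delta\partial_{\bar{\mathrm n}})^i\partial_{\mathrm a}^j\cP$ with $i\le1$ and $j\le2$ satisfies $\|\Psi\|\le\cN$ and $\|\mathcal C\Psi\|\le K^{O(1)}\cN$. Let $b_n\lesssim1$ be supported on $n\asymp N_1$. Then
\[
\sum_{m,n}\frac{\mu(m)b_n}{mn}V\Big(\frac{mn}P\Big)\int_0^1\cP(\mathrm n(x)\mathrm a(1/P))e(-mnx)\,dx\lesssim\frac{\cN}{P\delta^{1/2}}\Big(1+\frac{N_1}N\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\cW_n(\Psi;\sigma)=\sqrt n\int_0^1\Psi(\mathrm n(x)\mathrm a(1/n)\sigma)e(-nx)\,dx$. Write $\iint$ for integration over $\sigma=\mathrm a(y)\bar{\mathrm n}(\tau)$ with $\frac12\le y\le2$ and $0\le\tau\le1$. We need three facts.

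First, for any smooth square-integrable $\Psi$,
\begin{equation}\label{hor}
\sum_{n\asymp N'}\iint|\cW_n(\Psi;\sigma)|^2\ll(1+N'/N)\|\Psi\|^2 .
\end{equation}
Indeed, by Bessel's inequality the left side is bounded by the integral of $|\Psi|^2$ over a box at height $\asymp1/N'$ and of width one. This box covers each point of the quotient $O(1+N'/N)$ times \cite[Lemma 2.10]{Iw}.

Second, let $T_m$ and $\langle l\rangle$ be the unitarily normalized Hecke operators and the diamond operators. They commute with right translations. For $(m,N)=1$,
\begin{equation}\label{Hecke}
\cW_{mn}(\Psi;\sigma)=\sum_{l\mid(m,n)}\mu(l)\cW_{n/l}(\langle l\rangle T_{m/l}\Psi;\sigma).
\end{equation}

Third, let $\mathcal A=\sum\mu(m)m^{-1/2+it}T_m$, where $m$ runs over the integers coprime to $lN$ in an interval, and $l,m\le K^{O(1)}$. The orthogonal complement of the constants is a direct integral of joint eigenspaces of $\mathcal C$ and the $T_m$. The Hecke eigenvalues $\lambda(m)$ are those of a newform of level dividing $N$ or of a unitary Eisenstein series. Since $\lambda(p)\ll p^{1/4}$, the series $\sum_{(m,lN)=1}\mu(m)\lambda(m)m^{-s}$ is the reciprocal of the associated $L$-function times a factor that is $\lesssim1$ for $\Re s\geq\frac12+\ve$. By GRH and Perron's formula, $\mathcal A$ acts on the eigenspace with Casimir eigenvalue $\omega$ by a scalar $\lesssim((1+|t|)(1+|\omega|))^\ve$. Let $\Psi$ be as in the lemma, and let $\Psi_0$ be its projection away from the constants. By H\"older's inequality,
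\begin{equation}\label{Abound}
\|\mathcal A\Psi_0\|\lesssim(1+|t|)^\ve\cN .
\end{equation}
Constants do not contribute to any $\cW_n$.

The sum in the lemma is $P^{-1}\sum\mu(m)b_n(mn)^{-1/2}y^{-1}V(y)\cW_{mn}(\cP;\mathrm a(y))$, evaluated at $y=mn/P$. We apply Mellin inversion in $y$ and integrate by parts twice. We then use $|F(0)|^2\ll\delta^{-1}\int_0^\delta(|F|^2+\delta^2|F'|^2)$ in the variable $\tau$. The sum is thus
\[
\lesssim\frac1{P\delta^{1/2}}\max_\Psi\int_\bR\Big(\iint|\mathcal Y_t|^2\Big)^{1/2}\frac{dt}{1+t^2},\qquad\mathcal Y_t=\sum_{m\asymp M}\sum_n\frac{\mu(m)b_n}{(mn)^{1/2-it}}\cW_{mn}(\Psi;\sigma).
\]
Extract $m_0=(m,N)$ and apply \eqref{Hecke} to $m/m_0$ and $m_0n$. This gives
\[
\mathcal Y_t=\sum_{m_0\mid N}\ \sum_{(l,N)=1}\frac{\mu(m_0)\mu(l)^2}{(m_0l^2)^{1/2-it}}\sum_n\frac{b_{ln}}{n^{1/2-it}}\cW_{m_0n}(\langle l\rangle\mathcal A\Psi_0;\sigma),
\]
where $\mathcal A$ depends on $m_0$ and $l$. By Cauchy's inequality in $n$, \eqref{hor} and \eqref{Abound}, each pair $(m_0,l)$ contributes $\lesssim(1+|t|)^\ve l^{-1}m_0^{-1/2}(1+m_0N_1/N)^{1/2}\cN$ to the $L^2$-norm. The lemma follows.
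\end{proof}

\subsection{The Range $N_1<N_0$}
Fix $j$ with $2^j\,\|\,\nu$, so that $2^j\ge E^2$, and put $\nu'=\nu/(2^jg_1^2)$. Let $\eta$ be smooth, with $\eta(x)+\eta(1/x)=1$ and $\eta(x)=0$ for $x\ge2$. Then
\[
r(\nu/g_1^2)=4\sum_{d\mid\nu'}(\chi(d)+\chi(\nu'/d))\,\eta(d^2/\nu').
\]
Since $\nu\asymp C$, we have $d\ll C^{1/2}/(2^{j/2}g_1)$. Fix also the odd number $d$, and let $\Sigma_{j,d}$ be the corresponding part of \eqref{Sigma}. The factor $\eta(d^2/\nu')$ is flat in $q$.

Let $f_b(x,q)$ be $(\chi(d)+\chi(\nu'/d))w(x,q)$ times the indicator function of the divisibility conditions on $\nu=\beta+4gq$ and $c=gq$. By Lemma \ref{global}, it depends only on $(x,q)$ modulo
\[
N=2^{j+3}g_1d .
\]
We regard it as a function on primitive vectors modulo $N$. It is $O(E^2/g_0)$, and $f_b(x+q,q)e(\kappa)=f_b(x,q)$. The condition $2^jg_1^2d\mid\beta+4gq$ confines $q$ to $O(g_0(d,g_2))$ classes modulo $N$.

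Put $X_1=Q/\sqrt P$ and $X_2=\sqrt P/gZ$. Let $\Gamma=\mathrm{SL}_2(\bZ)$ and $\Gamma_\infty=\mathrm n(\bZ)$. For $\sigma=(\sigma_{ij})\in\mathbf G$ and a primitive vector $v$ modulo $N$, define
\[
F_v(\sigma)=\sum_{\beta\asymp B}f_b(v)\,e\Big(\kappa\frac{\sigma_{12}}{\sigma_{22}}\Big)U_b\Big(\frac{\sigma_{21}}{X_1}\Big)U\Big(-\frac{\sigma_{22}}{X_2}\Big),\qquad
\cP(\sigma)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}F_{\gamma\binom10}(\gamma\sigma).
\]
The terms are well defined, and $\cP\in C_c^\infty(\Gamma_1(N)\backslash\mathbf G)$.

Take $\gamma=\left(\begin{smallmatrix}x&*\\q&\bar x\end{smallmatrix}\right)$ and $t=-(\bar x+1/z)/q$. Then $\sigma=\gamma\,\mathrm n(t)\mathrm a(1/P)$ has bottom row $(q/\sqrt P,-\sqrt P/z)$, and $\sigma_{12}/\sigma_{22}=(x+z)/q$. Also $dz/(qz)=z\,dt$. Unfolding therefore shows that, for suitable flat $U_b$ and $U$, the sum $\Sigma_{j,d}$ is $gZ$ times the sum in Lemma \ref{spec}.

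The quotient $\sigma_{12}/\sigma_{22}$ is invariant under right multiplication by lower triangular matrices. We choose
\[
\delta^{-1}=1+X_2/X_1=1+P/CZ .
\]
Then the derivatives $\Psi$ in Lemma \ref{spec} are sums of $O(1)$ series of the same shape as $\cP$. The condition on $\mathcal C\Psi$ is clear. So it suffices to bound $\|\cP\|$.

The cosets in $\Gamma/\Gamma_1(N)$ correspond to the primitive vectors $v$ modulo $N$. Unfolding gives
\[
\|\cP\|^2=\int_{\Gamma_\infty\backslash\mathbf G}\sum_v\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}F_v(\sigma)\overline{F_{\gamma v}(\gamma\sigma)}\,d\sigma .
\]
The measure is $d(\sigma_{12}/\sigma_{22})\,d\sigma_{21}\,d\sigma_{22}$. Let $h$ be the lower left entry of $\gamma$.

If $h=0$, only $\gamma=1$ contributes. The sum over $v$ has period one in $\sigma_{12}/\sigma_{22}$. Averaging over a long interval in this variable removes the cross terms with $\beta\ne\beta'$. By \eqref{count}, what remains is
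\[
\lesssim X_1X_2\cdot\frac B{E^2g_1g_2^2}\cdot Ng_0(d,g_2)\cdot\frac{E^4}{g_0^2}\le\cN_1^2,\qquad\cN_1^2:=\frac{X_1X_2BNE(d,g_2)}{g_1g_2^2}.
\]

Let $h\ne0$. Up to sign, $h$ is the determinant of the bottom rows of $\sigma$ and $\gamma\sigma$. So $h\ll X_1X_2$, and for given $\sigma$ and $h$ there are $O(1)$ choices of $\gamma$. If the second coordinates of $v$ and $\gamma v$ are given, there are at most $(h,N)$ choices of $v$. Hence these terms are $\lesssim\cN_2^2$, where
\[
\cN_2:=\frac{X_1X_2B(d,g_2)}{g_1g_2^2}.
\]

Lemma \ref{spec} now gives
\[
\Sigma_{j,d}\lesssim\frac{gZ}P\Big(1+\frac P{CZ}\Big)^{1/2}\Big(1+\frac{N_0}N\Big)^{1/2}(\cN_1+\cN_2),\qquad X_1X_2=\frac C{g^2Z}.
\]
By \eqref{range2} we have $B(CZ+P)\lesssim X^2$. Also $N\ll2^{j/2}C^{1/2}\lesssim2^{j/2}N_0$. The terms with $\cN_1$, summed over $d$, are therefore
\[
\lesssim\frac XP\cdot\frac{(2^{j/2}N_0E)^{1/2}}{g_1^{1/2}g_2}\cdot\frac{C^{1/2}}{2^{j/2}g_1}\le\frac{X^{3/4}}{K^2g_1g_2},
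\]
because $2^j\geq E^2$ and $CN_0=X^{3/2}$. For the terms with $\cN_2$ we use $1+P/CZ\lesssim X/C$ and $1+N_0/N\lesssim N_0/d$. Summed over $d$, they are
\[
\lesssim\frac{CB}{Pg}\Big(\frac XC\Big)^{1/2}N_0^{1/2}C^{1/4}\lesssim\frac{X^{3/2}Y}{Pg}=\frac{Y^{3/2}}{Kg}.
\]
The sums over $j$ and $\bg$ cost only powers of $\log K$. This completes the proof of Proposition \ref{av}.\qed

\section{Proof of Main Theorems}\label{s6}

Let $\operatorname{supp}\hat\Phi\subset[-\alpha,\alpha]$ with $\alpha<3$. We have
\[
\hat\Phi(0)-\frac{\Phi(0)}2+\int_1^\infty\hat\Phi(y)\,dy=\hat\Phi(0)-\frac12\int_{-1}^1\hat\Phi(y)\,dy .
\]
So Lemma \ref{explicit}, \eqref{Kit}, Proposition \ref{main} and \eqref{phi} give
\begin{equation}\label{final}
\cD_k^\flat(\Phi;K^2)=\int_\bR\Phi(x)W(Sp)(x)\,dx-\frac2\cL\int_{K^{-2\alpha}}^{K^{2\alpha}}\hat\Phi\Big(\frac{\log y}\cL\Big)T_k(y)\frac{dy}y+o(1),
\end{equation}
where
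\[
T_k(y)=\sum_p\Delta^1_k(p)\,\varpi(p/y)\frac{\log p}{\sqrt p}.
\]
The numbers $\Delta_k^1(p)$ are polynomially bounded in $p$. Hence, up to a negligible error, $T_k(y)$ is a sum of $O(\cL)$ sums $S_k$ with $P\le K^{2\alpha+\ve}$.

\subsection{Proof of Theorem \ref{thmA}}
We may take $\alpha<\frac73$. By Proposition \ref{av}, $\langle T_k(y)\rangle_K\lesssim K^{(3\alpha-7)/2}$ uniformly in $y$. The theorem follows from \eqref{final}.\qed

\subsection{Proof of Theorem \ref{thmB}}
For $K$ a power of $2$ and $K\le k<2K$, put $E_k=\int_{K^{-2\alpha}}^{K^{2\alpha}}|T_k(y)|\,dy/y$. This does not depend on $\Phi$. Proposition \ref{ms} gives $\sum_kE_k^2\lesssim K^{4\alpha-6}$. So the set $\mathcal E=\{k:E_k>1\}$ has the stated size. For $k\notin\mathcal E$, the second term on the right of \eqref{final} is $O(1/\cL)$. By Lemma \ref{explicit} we may replace $K^2$ by $k^2$. Finally, \eqref{SK} and \eqref{Dlift} show that the lifts contribute $\lesssim K^{\alpha-2}$.\qed

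\subsection{Proof of Theorem \ref{thmC}}
Write $\Xi(\Phi)=\sum_\rho\int\hat\Phi(y)e^{\rho\cL y}dy$. By \eqref{SK} and \eqref{Dlift}, the lifts contribute
\[
2\langle\omega_k^*\rangle_K\,\Xi(\Phi)+O(K^{-2}\|\hat\Phi\|_{C^2}\log K)
\]
to the average, and $\langle\omega_k^*\rangle_K\asymp K^{-2}$. If $\operatorname{supp}\hat\Phi\subset[-2,2]$, two partial integrations give $\Xi(\Phi)\ll K^2\cL^{-2}$. So (i) follows from Theorem \ref{thmA}.

For (ii), fix $2<y_1<\alpha_1<\alpha$. Suppose that the averages are bounded for every test function with $\operatorname{supp}\hat\Phi\subset[-\alpha_1,\alpha_1]$. By the Banach--Steinhaus theorem, they are $O(\|\hat\Phi\|_{C^j})$ uniformly in $\Phi$ and $K$, for some $j\geq2$. Then \eqref{Dlift} gives
\begin{equation}\label{BS}
\Xi(\Phi)\ll K^2\cL\,\|\hat\Phi\|_{C^j}.
\end{equation}
Choose $v\in C_c^\infty(\bR)$ such that $\tilde v(\rho)=\int v(t)e^{\rho t}dt$ is non-zero for some $\rho$. The almost periodic function $A(t)=\sum_\rho\tilde v(\rho)e^{it\Im\rho}$ is not identically zero. So there is $t=y_1\cL+O(1)$ with $|A(t)|\gg1$. Take $\hat\Phi(y)=v(\cL|y|-t)$. Then $\|\hat\Phi\|_{C^j}\ll\cL^j$, while
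\[
|\Xi(\Phi)|=\cL^{-1}e^{t/2}|A(t)|+O(1)\gg K^{y_1}/\cL .
\]
This contradicts \eqref{BS} for large $K$. The same argument with $K=k$ and no average proves the last assertion.\qed

\section{Further Discussion}\label{s7}

Theorem \ref{thmC} settles the averaged problem for the full family. For the non-lifts one expects \eqref{Sp} for every test function, as $k\to\infty$ through all even integers. We have not proved this. Theorem \ref{thmB} allows exceptional weights once $\alpha\geq\frac32$, and Theorem \ref{thmA} needs the average over $k$. The exponent $\frac74$ is the point at which the $X^2$ matrices in \eqref{Kit} become as numerous as the $k^3$ forms in $H_k$. The exponent $\frac73$ comes from the term $\cN_1$, which we sum over the levels $N$ without cancellation. We do not claim that either exponent is optimal.

In \cite{Zh} the density theorem is applied to the non-vanishing of $L(\frac12,F)$. We draw no corollary of this kind. By B\"ocherer's conjecture, now a theorem of Furusawa and K.~Morimoto \cite{FM}, a non-lift with $\omega_F\ne0$ already has $L(\frac12,F)\neq0$.

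\end{document}
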